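\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\kk{\mathsf{k}}
\def\sn{\mathsf{s}}
\def\hit{\mathsf{t}}
\def\RR{\mathcal{R}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Exact decay for nonlocal problems]{Exact decay rates and asymptotic profiles for nonlocal diffusion problems with linearly deformed kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behaviour of the nonlocal diffusion equation in $\rr^d$ with kernel $K(x,y)=\psi(y-Ax)+\psi(x-Ay)$, for every invertible matrix $A$ and every bounded, nonnegative, compactly supported $\psi\neq0$. The fundamental solution is asymptotic to $G(x,y)\,t^{-\alpha}\exp(-\lambda t-\sigma t^{1/3})$. Here $\lambda$ is the first eigenvalue found by Ignat, Rossi and San Antol\'in, $G$ is a positive generalized eigenfunction, and $\sigma$ and $\alpha$ are explicit. The term $t^{1/3}$ is present exactly when $A$ has both expanding and contracting directions. The result covers the critical case $|\det A|=1$, in which the first eigenvalue vanishes. We also find the rate of convergence of the first Dirichlet eigenvalue in expanding domains. Finally, for finite sums of such kernels, we show that the decay is polynomial, of type $\exp(-t^{1/3})$ or exponential, and we give an algebraic criterion for each alternative.
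\end{abstract}

\maketitle

\section{Introduction}

Consider a population whose individuals jump between the positions $x$ and $y$ at a symmetric rate $K(x,y)\ge0$. Its density solves
\begin{equation}\label{eq}
u_t(x,t)=-Tu(x,t):=\int_{\rr^d}K(x,y)\big(u(y,t)-u(x,t)\big)\,dy,\qquad u(\cdot,0)=u_0 .
\end{equation}
See \cite{AMRT} for an account of these models. A basic question is how fast the solutions decay, and with what profile.

For convolution kernels with a finite second moment the answer is the same as for the heat equation, see \cite{CCR}. For general nondegenerate kernels, Ignat and Rossi \cite{IR} proved the bound $\|u(\cdot,t)\|_2\le Ct^{-d/4}$, and they gave an example in which the decay is exponential. To explain this, Ignat, Rossi and San Antol\'in \cite{IRS} studied kernels deformed by a diffeomorphism. Their main example is
\begin{equation}\label{kernel}
K(x,y)=\psi(y-Ax)+\psi(x-Ay),
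\end{equation}
where $A$ is an invertible matrix and $\psi\ge0$ is bounded and compactly supported. With $m=\int\psi>0$ and $q=|\det A|^{-1/2}$, they showed that
\begin{equation}\label{lambda}
\lambda:=\inf_{\|f\|_2=1}\la Tf,f\ra=m(1-q)^2 .
\end{equation}
(The number called $\lambda_1(\rr^d)$ in \cite{IRS} is $2\lambda$.) The formula was extended to the nonlocal $p$-Laplacian in \cite{IPRS}. It implies $\|u(\cdot,t)\|_2\le e^{-\lambda t}\|u_0\|_2$. This estimate gives neither the true size of the solution nor its profile, and it gives no decay when $|\det A|=1$.

In this paper we answer the question for all kernels of the form \eqref{kernel}. Counting the eigenvalues $\omega$ of $A$ with multiplicity, put
$$
h_u=\sum_{|\omega|>1}\log|\omega|,\qquad h_s=-\sum_{|\omega|<1}\log|\omega|,\qquad h=\min\{h_u,h_s\}.
$$
Let $d_1,d_2,\dots$ be the sizes of the complex Jordan blocks of $A$ whose eigenvalue has modulus one, and let $d_0=\sum_{i\ge1}d_i$ and $\nu=\sum_{i\ge1}d_i(d_i-1)/2$. Define
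\begin{equation}\label{rate}
\Gamma(t)=t^{-\alpha}\exp\big(-\lambda t-\sigma t^{1/3}\big),\qquad \sigma=3\Big(\frac{\pi^2mqh^2}{4}\Big)^{1/3},
\end{equation}
where
$$
\alpha=\left\{\begin{array}{lll}
(d_0+\nu)/2, & \text{if } h_u=h_s=0 &\text{(Case I)},\\[2pt]
3/2+(d_0+\nu)/2, & \text{if } h_u\ne h_s \text{ and } h=0 &\text{(Case II)},\\[2pt]
5/6+d_0/2+\nu/3, & \text{if } h_u\ne h_s \text{ and } h>0 &\text{(Case III)},\\[2pt]
-1/2+d_0/2+\nu/3,\quad & \text{if } h_u=h_s>0 &\text{(Case IV)}.
\end{array}\right.
$$
Since $\int K(x,y)\,dy=m(1+q^2)$, the solution of \eqref{eq} is
\begin{equation}\label{repr}
u(x,t)=e^{-m(1+q^2)t}u_0(x)+\int_{\rr^d}p_t(x,y)u_0(y)\,dy,\qquad p_t=e^{-m(1+q^2)t}\sum_{n\ge1}\frac{t^n}{n!}K^{(n)},
\end{equation}
where $K^{(n)}$ is the $n$-th iterated kernel. Our main result describes $p_t$.

\begin{theorem}\label{main}
Let $K$ be given by \eqref{kernel}. There is a bounded, continuous, symmetric and strictly positive function $G$, with $TG(\cdot,y)=\lambda G(\cdot,y)$ for every $y$, such that
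$$
\lim_{t\to\infty}\frac{p_t(x,y)}{\Gamma(t)}=G(x,y)\qquad\text{locally uniformly in }\rr^d\times\rr^d .
$$
Moreover, $\sup_{x,y}p_t(x,y)\le C\Gamma(t)$ for $t\ge1$. The function $G$ is constant if and only if $|\det A|=1$.
\end{theorem}

By \eqref{repr} and dominated convergence, every solution with $u_0\in L^1\cap L^\infty$ therefore satisfies
$$
\frac{u(x,t)}{\Gamma(t)}\to\int G(x,y)u_0(y)\,dy,\qquad
\frac{\|u(\cdot,t)\|_2^2}{\Gamma(2t)}\to\iint G(x,y)u_0(x)u_0(y)\,dx\,dy,
$$
the first limit being locally uniform. If $u_0\ge0$ and $u_0\neq0$, both limits are positive and $\|u(\cdot,t)\|_\infty\asymp\Gamma(t)$. The symbol $\asymp$ means that the quotient stays between two positive constants.

\begin{remark}
Take $d=2$ and $m=1$. The matrices on the left have $\lambda=0$, those on the right have $\lambda=1/4$, and all six rates are different:
$$
\begin{array}{c|l||c|l}
A&\Gamma(t)&A&\Gamma(t)\\ \hline
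\text{a rotation}&t^{-1}&\mathrm{diag}(2,2)&t^{-3/2}e^{-t/4}\\[2pt]
\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)&t^{-3/2}&\mathrm{diag}(4,1)&t^{-2}e^{-t/4}\\[2pt]
\mathrm{diag}(2,\frac12)&t^{1/2}e^{-3(\frac\pi2\log2)^{2/3}t^{1/3}}&\mathrm{diag}(8,\frac12)&t^{-5/6}e^{-t/4-\frac32(\pi\log2)^{2/3}t^{1/3}}
\end{array}
$$
In particular, the decay can be faster than every power of $t$ although the first eigenvalue is zero.
\end{remark}

Let $\lambda(\Omega)$ be the infimum in \eqref{lambda} over functions that vanish outside $\Omega$. It was shown in \cite{IRS} that $\lambda(R\Omega)\to\lambda$ as $R\to\infty$. We find the rate.

\begin{theorem}\label{domains}
Let $\Omega$ be a bounded domain containing the origin, and let $\chi=\max|\log|\omega||$ over the eigenvalues of $A$. If $\chi>0$, then
$$
\lim_{R\to\infty}(\log R)^2\big(\lambda(R\Omega)-\lambda\big)=\pi^2mq\chi^2 .
$$
If $\chi=0$, then $\lambda(R\Omega)\asymp R^{-2/k}$ as $R\to\infty$, where $k=\max_{i\ge1}d_i$.
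\end{theorem}

The last result shows that no other type of decay appears when several matrices act together, whether or not they commute.

\begin{theorem}\label{several}
Let $K$ be a finite sum of kernels \eqref{kernel} with data $(\psi_i,A_i)$. Let $\lambda$ be the bottom of the spectrum of $T$, and let $\Sigma$ be the group generated by the $A_i$.
\begin{enumerate}
\item[(i)] We have $\lambda\ge\sum_i m_i(1-q_i)^2$, with equality if and only if the closure $\overline\Sigma\subset GL_d(\rr)$ is amenable. Thus $\lambda=0$ exactly when $\overline\Sigma$ is amenable and all $|\det A_i|=1$.
\item[(ii)] Let $\lambda=0$ and $0\le u_0\in L^1\cap L^2$, $u_0\ne0$. If all eigenvalues of all elements of $\Sigma$ have modulus one, then $-\log\|u(\cdot,t)\|_2\asymp\log t$ as $t\to\infty$. Otherwise $-\log\|u(\cdot,t)\|_2\asymp t^{1/3}$.
\end{enumerate}
\end{theorem}

Apart from \cite{IRS,IPRS}, the closest earlier results concern invariant random walks on groups and transitive graphs. The exponent $1/3$ goes back to Donsker and Varadhan \cite{DV}. It appears, without the exact constant, in the work of Alexopoulos \cite{Al} and Varopoulos \cite{Va} on solvable groups. Local limit theorems with the power $3/2$ on groups of affine type are due to Bougerol \cite{Bo} and to Le Page and Peign\'e \cite{LP}. Exact asymptotics with a stretched exponential factor were found for particular walks on lamplighter groups by Revelle \cite{Re}, and on Diestel--Leader graphs by Bartholdi and Woess \cite{BW}, where the power $5/6$ also occurs. Theorem \ref{several} is a counterpart of Kesten's criterion \cite{Ke} and of the classification in \cite{Va}. Its proof combines Theorem \ref{main} with classical arguments from that theory.

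The proof of Theorem \ref{main} starts by following the orbits of the dual matrix in Fourier variables, a standard device for affine random walks (see \cite{CDG}). This turns $T$ into a family of Jacobi matrices. In Cases III and IV each of them resembles the discrete Dirichlet Laplacian on an interval, and we sum over the length of the interval by Laplace's method, as in \cite{Re,BW}. In those papers the eigenvalues are explicit. Here they are not: the ends of the interval are soft walls that depend on $\psi$ and on the orbit, and the Jordan blocks on the unit circle add an oscillating polynomial potential. Both effects change the answer at leading order, and most of our work consists in computing them with enough uniformity to integrate over all orbits.

Section \ref{prelim} contains the Fourier decomposition and the estimates for Jacobi matrices. Theorems \ref{main}, \ref{domains} and \ref{several} are proved in Sections \ref{asymp}, \ref{sec.domains} and \ref{sec.several}.

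\section{Properties of the operator in Fourier variables}\label{prelim}

The letters $c,C$ denote positive constants that depend on $A$, on $\psi$ and on any data declared to be fixed. The kernel does not change if $(A,\psi)$ is replaced by $(A^{-1},\psi(-A\,\cdot))$. This replaces $(m,q)$ by $(mq^2,1/q)$ and preserves $\Gamma$. Hence, after rescaling time, we may assume $q\le1$ and $m=1$. Then $h=h_s$.

Let $Uf(x)=q^{-1}\int\psi(z)f(Ax+z)\,dz$. This is a contraction on $L^2$, and $J=U+U^*$ has kernel $K/q$. Thus
\begin{equation}\label{TH}
T=(1-q)^2+qH,\qquad H=2-J,\qquad 0\le H\le4 .
\end{equation}
We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and include the factor $(2\pi)^{-d}$ in $d\xi$. With $B=(A^T)^{-1}$ and $\varphi(\xi)=\int e^{iz\cdot\xi}\psi(z)\,dz$, we have
\begin{equation}\label{fourier}
\widehat{Uf}(\xi)=q\,\varphi(B\xi)\hat f(B\xi),\qquad \widehat{U^*f}(\xi)=q^{-1}\overline{\varphi(\xi)}\hat f(B^{-1}\xi).
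\end{equation}
The function $\varphi$ is real analytic and Lipschitz, and it tends to zero at infinity. If $\rho=|\varphi|$ and $Q$ is the covariance form of $\psi$, which is positive definite, then
\begin{equation}\label{rho}
1-\rho(\xi)\asymp\min\{1,|\xi|^2\},\qquad 1-\rho(\xi)=\tfrac12Q(\xi)+O(|\xi|^3).
\end{equation}

For $n\in\zz$ put $a_n=a_n(\xi)=\rho(B^n\xi)$. Define unimodular numbers $\theta_n(\xi)$ by $\theta_0=1$ and $\theta_n/\theta_{n-1}=\varphi(B^n\xi)/a_n$, the quotient being $1$ if $a_n=0$. Set
$$
f^\xi(n)=q^n\theta_n(\xi)\hat f(B^n\xi),\qquad J_\xi v(n)=a_{n+1}v(n+1)+a_nv(n-1),\qquad H_\xi=2-J_\xi .
$$
Then \eqref{fourier} gives $(Hf)^\xi=H_\xi f^\xi$.

Let $S_t$ be the random walk on $\zz$ that jumps to each neighbour at rate one. We call $\{n-1,n\}$ the edge $n$. Let $Z_t=Z_t^\xi$ be the product of the weights $a_n$ of the edges crossed up to time $t$, with multiplicity. Expanding the exponential, we see that the matrix entries of $e^{-tH_\xi}$ are
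\begin{equation}\label{FK}
\kk_t(j,n)=\EE_j[Z_t;\,S_t=n]\le\min\{1,Ct^{-1/2}\}.
\end{equation}

Split the frequency space as $E_-\oplus E_0\oplus E_+$, according to whether the eigenvalues of $B$ have modulus less than, equal to or greater than one. On $E_0$ write $B=\RR e^N$, where $\RR$ is semisimple, $N$ is nilpotent and they commute. The real Jordan form gives $E_0=\bigoplus_jW_j$, where each $W_j$ is $\RR$-invariant, $W_1=\ker N$, and $N$ maps $W_j$ injectively into $W_{j-1}$ for $j\ge2$. For frequencies we use a Euclidean norm in which $E_-$, $E_+$ and the $W_j$ are orthogonal, $\RR$ is an isometry, and $B|_{E_-}$ and $B^{-1}|_{E_+}$ have norm at most $e^{-\delta}$ for some $\delta>0$. We factor $d\xi$ into Lebesgue measures on $E_-$, $E_0$, $E_+$ (a point mass on a trivial space), and we put $a_*=\sup_{|\xi|\ge1}\rho(\xi)<1$.

\subsection*{The neutral directions}
For $\eta=\sum\eta_j\in E_0$, with $\eta_j\in W_j$, and for $r\ge1$, let
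$$
\Delta_r\eta=\sum_jr^{1-j}\eta_j,\qquad P_\eta(s)=\sum_j\frac{s^{j-1}}{(j-1)!}N^{j-1}\eta_j .
$$
Then $\det\Delta_r=r^{-\nu}$ and $B^n\Delta_r=\RR^n\Delta_re^{nN/r}$, and $P_\eta(s)$ is the $W_1$-component of $e^{sN}\eta$. Hence
\begin{equation}\label{poly}
|B^n\Delta_r\eta|\ge|P_\eta(n/r)|,\qquad B^n\Delta_r\eta=\RR^nP_\eta(n/r)+O(|\eta|/r),
\end{equation}
the second formula being uniform for bounded $n/r$. Diagonalizing $\RR$, we can write
\begin{equation}\label{osc}
Q(\RR^nv)=\overline Q(v)+\sum_\omega\omega^nQ_\omega(v).
\end{equation}
The sum runs over finitely many $\omega\ne1$ of modulus one, the $Q_\omega$ are complex quadratic forms, and the mean value $\overline Q$ is positive definite. The averaged potential is $V_\eta(s)=\overline Q(P_\eta(s))$.

\begin{lemma}\label{sublevel}
Let $0<\eps\le1\le M$. Then $|P_\eta(s)|\ge c(\eps/M)^d|\eta|$ for all $s\in[-M,M]$ outside at most $d$ intervals of length $2\eps$.
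\end{lemma}

\begin{proof}
The linear map $\eta\mapsto P_\eta$ is injective. So, for $\eta\neq0$, some coordinate $p$ of $P_\eta$ has $|p(s')|\ge c|\eta|$ at a point $s'\in[-1,1]$. If $|s-z|\ge\eps$ for every complex root $z$ of $p$, then $|s'-z|\le(3M/\eps)|s-z|$. Multiply these inequalities.
\end{proof}

\begin{lemma}\label{neutral}
Let $\tau\ge1$, $r=\sqrt\tau$ and $\eta^\tau=r^{-1}\Delta_r\eta$.
\begin{enumerate}
\item[(i)] Fix $\eta$, and let $\tau\to\infty$ and $S_0/r\to s$. Then $(S_{\tau t}/r,Z_{\tau t}^{\eta^\tau})$ converges in law, locally uniformly in $t$, to $\big(X_t,\exp(-\int_0^tV_\eta(X))\big)$. Here $X$ is the Brownian motion with generator $d^2/ds^2$ started at $s$.
\item[(ii)] If the $E_0$-component of $\xi$ is $\eta^\tau$ and $|j|\le6r$, then
$$\EE_jZ^\xi_{\tau/4}\le C\exp\big(-c\min\{|\eta|,\tau\}^{1/(2d+1)}\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e_i$ be the edge crossed at the $i$-th jump. As long as $S/r$ stays bounded, \eqref{rho} and \eqref{poly} give
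$$
-\log a_{e_i}=\frac1{2\tau}\Big(Q\big(\RR^{e_i}P_\eta(e_i/r)\big)+O(1/r)\Big).
$$
Insert \eqref{osc}. The number of jumps up to time $\tau t$, divided by $2\tau$, tends to $t$. So, by Donsker's theorem, the terms with $\overline Q$ produce the stated limit. For the other terms, note that
$$|\EE\,\omega^{e_l-e_i}|=\tfrac14|1+\omega|^2\,|\mathrm{Re}\,\omega|^{l-i-1},\qquad l>i .$$
Hence the sum of $\omega^{e_i}$ over a block of $L$ consecutive jumps has second moment $O(L)$. In such a block $Q_\omega(P_\eta(e_i/r))$ varies by $O(L/r)$. The supremum of the contribution of these terms over a bounded interval of values of $t$ thus has expectation $O(L^{-1/2}+L/r)$. Let $\tau\to\infty$ and then $L\to\infty$.

(ii) Let $M=\min\{|\eta|,\tau\}^{1/(2d+1)}\le r$. We may assume that $M$ is large. By Lemma \ref{sublevel} with $\eps=1/M$ and by \eqref{poly}, we have $|B^n\xi|\ge cM/r$ for all edges $|n|\le Mr$, with at most $3dr/M$ exceptions. On the nonexceptional edges $a_n\le e^{-cM^2/\tau}$.

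From any starting point, the expected number of crossings of exceptional edges up to time $\tau$ is at most $C_1\tau/M$, because the expected time spent at a site is $O(r)$. By Markov's inequality and the strong Markov property, the probability of at least $i\lceil2C_1\tau/M\rceil$ such crossings is at most $2^{-i}$. So there are more than $\tau/8$ of them with probability at most $Ce^{-cM}$. The same bound holds for the probability of leaving $[1-Mr,Mr]$ before time $\tau/4$, by Doob's inequality for $e^{\pm S_t/r}$. It also holds for the probability of making fewer than $\tau/4$ jumps by that time. Outside these three events $Z_{\tau/4}\le e^{-cM^2}$.
\end{proof}

\subsection*{The walls}
Assume now that $E_-\neq\{0\}$. Put
$$\FF_-=\{\zeta\in E_-:|B\zeta|<1\le|\zeta|\},\qquad \mathcal D=\FF_-+E_0+E_+ .$$
The sets $B^n\mathcal D$ tile the space up to a null set, and $|\det B|=q^2$. Therefore
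\begin{equation}\label{direct}
\|f\|_2^2=\int_{\mathcal D}\|f^\xi\|^2d\xi,\qquad \la e^{-\tau H}f,f\ra=\int_{\mathcal D}\la e^{-\tau H_\xi}f^\xi,f^\xi\ra\,d\xi ,
\end{equation}
where norms of sequences are taken in $\ell^2(\zz)$. For $\xi\in\mathcal D$ we have $a_n\le a_*$ when $n\le0$, and $a_n\to0$ as $n\to-\infty$, uniformly in $\xi$. The next lemmas show that this acts as a Dirichlet condition near the origin.

\begin{lemma}\label{wall}
Suppose that $0\le a_n\le1$ for all $n$ and $a_0\le a_*$. For integers $L\ge1$ and $|n|\le L$,
\begin{equation}\label{wall1}
|v(n)|\le C(1+|n|)L^{-3/2}\big(\|v\|_{\ell^2[-3L,3L]}+L^2\|H_\xi v\|_{\ell^2[-3L,3L]}\big).
\end{equation}
For $t\ge1$ and $|n|\le\sqrt t$,
\begin{equation}\label{wall2}
\kk_t(n,n)\le C(1+|n|)^2t^{-3/2}\max_{|j|\le6\sqrt t}\EE_jZ_{t/4}.
\end{equation}
For all $t>0$ and all $j,n$,
\begin{equation}\label{wall3}
\kk_t(j,n)\le C(1+|j|)(1+|n|)t^{-3/2}.
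\end{equation}
\end{lemma}

\begin{proof}
For $n\ge0$ let $z_n=|v(n)|+|v(-1-n)|$ and $g_n=|H_\xi v(n)|+|H_\xi v(-1-n)|$. Put $z_0'=(1-a_*)z_0$ and $z'_n=z_n-z_{n-1}$ for $n\ge1$. The definition of $H_\xi$ gives $z_n'\le z'_{n+1}+g_n$ for all $n\ge0$. Choose $j\in[2L,3L)$ with $z_j\le2L^{-1/2}\|v\|_{\ell^2[-3L,3L]}$. Comparing $z'_n$ with the mean of $z'_{L+1},\dots,z'_j$, we get $z_n'\le z_j/L+\sum_{i<3L}g_i$ for $n\le L$. The Cauchy--Schwarz inequality and summation in $n$ give \eqref{wall1}.

Now take $L=\lceil\sqrt t\,\rceil$ and $v=e^{-tH_\xi/2}v_0$ with $\|v_0\|=1$. By the spectral theorem and \eqref{FK},
$$|v(j)|^2+|tH_\xi v(j)|^2\le C\kk_{t/2}(j,j)\le Ct^{-1/2}\EE_jZ_{t/4}.$$
Taking the supremum over $v_0$ in \eqref{wall1} gives \eqref{wall2}. Finally, \eqref{wall3} follows from \eqref{wall2}, \eqref{FK} and $\kk_t(j,n)^2\le\kk_t(j,j)\kk_t(n,n)$.
\end{proof}

Let $\Pi$ be the spectral projection of $H_\xi$ on $[0,1]$, and let $\mathbf 1_n$ be the unit vector at $n$. Fix $n_0$ such that $a_n\le q/4$ for all $n\le-n_0$ and $\xi\in\mathcal D$.

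\begin{lemma}\label{tail}
Let $\xi\in\mathcal D$, let $F$ be a bounded Borel function and let $\kappa(n)=\|F(H_\xi)\Pi\mathbf 1_n\|$. Then $\kappa\le J_\xi\kappa$, and $q^n\kappa(n)\le C2^n\kappa(-n_0)$ for $n\le-n_0$.
\end{lemma}

\begin{proof}
Since $J_\xi\ge1$ on the range of $\Pi$, we have $\kappa(n)\le\|F(H_\xi)\Pi J_\xi\mathbf 1_n\|\le J_\xi\kappa(n)$. For $n<-n_0$ the finite number $\bar\kappa(n)=\sup_{j\le n}\kappa(j)$ thus satisfies $\bar\kappa(n)\le\frac q2\max\{\bar\kappa(n),\kappa(n+1)\}$. Hence $\kappa(n)\le\frac q2\kappa(n+1)$.
\end{proof}

Let $\hit_M$ be the time at which $S$ hits $M\ge0$. Starting from $j\ge M$, the expected number of crossings of an edge $n>M$ before $\hit_M$ is at most $2(n-M)$. So for two sequences of weights in $[0,1]$,
\begin{equation}\label{compare}
|a_n-\tilde a_n|\le Ce^{-\delta n}\ \ (n>M)\quad\Longrightarrow\quad\sup_{j\ge M}\EE_j|Z_{\hit_M}-\tilde Z_{\hit_M}|\le C'e^{-\delta M}.
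\end{equation}

\begin{lemma}\label{harmonic}
Suppose that $0<a_n\le1$, $a_0\le a_*$, $a_n\to0$ as $n\to-\infty$, and $1-a_n\le Ce^{-\delta n}$. The equation $2w(n)=a_{n+1}w(n+1)+a_nw(n-1)$ has a unique solution that is bounded for $n\le0$ and satisfies $w(n+1)-w(n)\to1$ as $n\to\infty$. It is positive, and
$$w(n)=\lim_{M\to\infty}g(M,n),\qquad\text{where}\quad g(j,n)=\int_0^\infty\kk_t(j,n)\,dt .$$
\end{lemma}

\begin{proof}
The function $g$ is symmetric and positive, and $g(j,n)\le C(1+|j|)(1+|n|)$ by \eqref{wall3}. It is a Green function for the equation. By the strong Markov property, $g(j,n)=\EE_j[Z_{\hit_M}]\,g(M,n)$ when $M$ lies between $j$ and $n$. Using \eqref{compare} with $\tilde a\equiv1$, we see that $g(M,n)$ decreases for $M\ge n$ to a positive limit $w(n)$, exponentially fast. The limit solves the equation. Also $w(n)\le g(n,n)\le C(1+|n|)^2$, and $w(n)\le g(0,n)\le g(0,0)$ for $n\le0$.

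Green's identity on $(-\infty,M]$ has no boundary term at $-\infty$, because $a_j\to0$. For $M\ge n$ it reads
$$
w(n)=a_{M+1}\Big[g(M,n)\big(w(M+1)-w(M)\big)+w(M)\big(g(M,n)-g(M+1,n)\big)\Big].
$$
Letting $M\to\infty$ gives $w(M+1)-w(M)\to1$. Finally, the Wronskian $a_n(w(n)\tilde w(n-1)-w(n-1)\tilde w(n))$ of two solutions is constant. It vanishes if both are bounded at $-\infty$, which proves uniqueness.
\end{proof}

Since $\varphi$ is analytic and $\varphi(0)=1$, almost every $\zeta\in\FF_-$ has $a_n(\zeta)>0$ for all $n$. From now on we consider only such $\zeta$. Lemma \ref{harmonic} gives a function $w_\zeta$, and $\xi\mapsto f^\xi(n)$ is continuous at $\zeta$ if $f\in L^1$. When $q<1$ we put
\begin{equation}\label{Phi}
\Phi_f(\zeta)=\sum_{n\in\zz}w_\zeta(n)f^\zeta(n).
\end{equation}
The series converges, as the proof of Lemma \ref{tail} applies to $w_\zeta$. If $\hat f|_{E_-}$ is a nonzero bump function supported in the interior of $\FF_-$, then $\Phi_f(\zeta)=w_\zeta(0)\hat f(\zeta)$. So $\Phi_f$ does not vanish almost everywhere for such $f$.

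\section{The asymptotic behaviour. Proof of Theorem \ref{main}}\label{asymp}

Let $\mathcal X=L^1\cap L^2$ and $\gamma(\tau)=\tau^{-\alpha}\exp(-3(\pi^2h^2\tau/4)^{1/3})$. We first prove a weak form of Theorem \ref{main}, treating the cases in order of difficulty.

\begin{theorem}\label{weak}
For every $f\in\mathcal X$ the limit $\GG(f)=\lim_{\tau\to\infty}\gamma(\tau)^{-1}\la e^{-\tau H}f,f\ra$ exists and is finite. The form $\GG$ is not zero. If $q=1$, it is a multiple of $|\int f|^2$.
\end{theorem}

In the proof $f$ is fixed, $\tau$ is large and $r=\sqrt\tau$.

\begin{proof}[Proof of Theorem \ref{weak} in Case I]
Here $q=1$ and $E_0=\rr^d$. By \eqref{FK},
$$
\la e^{-\tau H}f,f\ra=\int\overline{\hat f(\xi)}\;\EE_0\big[Z^\xi_\tau\,\theta_{S_\tau}(\xi)\hat f(B^{S_\tau}\xi)\big]\,d\xi .
$$
Substitute $\xi=\eta^\tau$. The Jacobian is $\gamma(\tau)$. By the Cauchy--Schwarz inequality and Lemma \ref{neutral}(ii), the region $|\eta|>\tau$ contributes at most $C\exp(-c\tau^{1/(2d+1)})\|f\|_2^2$. On the remaining region the integrand is bounded by $C\|f\|_1^2\exp(-c|\eta|^{1/(2d+1)})$.

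Let $\bar z=\int z\psi$ and $\overline\RR=\lim_L L^{-1}\sum_{j=1}^L\RR^j$. Since $\arg\varphi(\xi)=\bar z\cdot\xi+O(|\xi|^2)$, formula \eqref{poly} gives $\theta_n(\eta^\tau)\to\exp(i\int_0^s\bar z\cdot\overline\RR P_\eta)$ when $n/r\to s$. By Lemma \ref{neutral}(i) and dominated convergence,
$$
\GG(f)=|\hat f(0)|^2\int\EE_0\exp\Big(-\int_0^1V_\eta(X_t)\,dt+i\int_0^{X_1}\bar z\cdot\overline\RR P_\eta(s)\,ds\Big)\,d\eta .
$$
The double integral converges absolutely, again by Lemma \ref{neutral}. For each nonconstant path, $\int_0^1V_\eta(X_t)\,dt$ is a positive definite quadratic form in $\eta$, and the phase is linear in $\eta$. So the integral in $\eta$ is a value of the Fourier transform of a centred Gaussian, and it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak} in Case II]
Now $q<1$ and $E_+=\{0\}$. Put $\xi=\zeta+\eta^\tau$ in \eqref{direct}. The spectrum above $1$ contributes at most $e^{-\tau}\|f\|_2^2$, so
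\begin{equation}\label{II}
\frac{\la e^{-\tau H}f,f\ra}{\gamma(\tau)}=\int_{\FF_-}\int_{E_0}\sum_{i,n}\tau^{3/2}\la e^{-\tau H_\xi}\Pi\mathbf 1_i,\mathbf 1_n\ra f^\xi(i)\overline{f^\xi(n)}\,d\eta\,d\zeta+o(1).
\end{equation}

\textbf{Step I. Domination.} Let $\kappa(n)=\|e^{-\tau H_\xi/2}\Pi\mathbf 1_n\|\le\kk_\tau(n,n)^{1/2}$. The terms in \eqref{II} are bounded by $\tau^{3/2}\|f\|_1^2q^{i+n}\kappa(i)\kappa(n)$. By \eqref{wall3} and Lemma \ref{tail}, the sequence $\tau^{3/4}q^n\kappa(n)$ has a summable majorant independent of $\tau$ and $\xi$. We claim that, for some $\eps>0$,
\begin{equation}\label{domII}
\sum_nq^n\kappa(n)\le C\tau^{-3/4}\exp(-c|\eta|^\eps).
\end{equation}
By Lemma \ref{tail} it suffices to sum over $n\ge-n_0$. If $|\eta|\le\tau^d$, the claim follows from \eqref{wall2} and Lemma \ref{neutral}(ii) for $n\le r$, and from $\kappa\le1$ for $n>r$. If $|\eta|>\tau^d$, then $|\eta^\tau|\ge r^{-d}|\eta|\ge|\eta|^{1/2}$, and so $|B^n\xi|\ge c(1+|n|)^{-d}|\eta|^{1/2}$. With $k=\lfloor|\eta|^{1/(4d)}\rfloor\ge\lfloor\tau^{1/4}\rfloor$, it follows that $a_n\le1/4$ for $|n|\le2k+1$. Iterating $\kappa\le J_\xi\kappa$ gives $\kappa(n)\le2^{-k}$ for $|n|\le k$. The sum is then at most $C(2^{-k}+q^k)$, and \eqref{domII} follows.

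\textbf{Step II. The resolvent.} Fix $\zeta$, $\eta$, two sites $i,n$ and $z>0$. Let $g_\tau$ be the matrix of $(H_\xi+z/\tau)^{-1}$, and let
$$
Y_z(s)=\EE_s\exp\Big(-\int_0^{\hit}\big(z+V_\eta(X_t)\big)dt\Big),
$$
where $\hit$ is the time at which $X$ hits $0$. We show that
\begin{equation}\label{resolvent}
\lim_{\tau\to\infty}\frac1r\sum_jg_\tau(j,i)g_\tau(j,n)=w_\zeta(i)w_\zeta(n)\int_0^\infty Y_z(s)^2ds .
\end{equation}
By \eqref{wall3} and dominated convergence, $g_\tau$ converges pointwise to the Green function $g$ of the weights $a_n(\zeta)$. Fix $M\ge\max\{0,i,n\}$. The sum over $j<M$ stays bounded, since
$$(1-a_*)\sum_{j\le0}g_\tau(j,n)^2\le\la H_\xi g_\tau(\cdot,n),g_\tau(\cdot,n)\ra\le g_\tau(n,n).$$
For $j\ge M$ we have $g_\tau(j,n)=g_\tau(M,n)\,\EE_j[e^{-z\hit_M/\tau}Z^\xi_{\hit_M}]$, and likewise for $i$. By \eqref{compare}, replacing $Z^\xi$ by $Z^{\eta^\tau}$ changes this expectation by at most $Ce^{-\delta M}$. After the replacement it tends to $Y_z(s)$ when $j/r\to s>0$. This follows from Lemma \ref{neutral}(i), as the hitting time is almost surely a continuous functional of the Brownian path. Both expectations are at most $\EE_je^{-z\hit_M/\tau}\le e^{-c(j-M)/r}$. Hence every limit point of the left side of \eqref{resolvent} equals $g(M,i)g(M,n)\big(\int Y_z^2+O(e^{-\delta M})\big)$. Let $M\to\infty$ and use Lemma \ref{harmonic}.

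\textbf{Step III. The semigroup.} Let $\mathfrak m_\tau$ be $\tau^{3/2}$ times the spectral measure of $\tau H_\xi$ for the vectors $\mathbf 1_i,\mathbf 1_n$. By \eqref{wall3} with $t=\tau/\mu$, we have $|\mathfrak m_\tau|([0,\mu])\le C\mu^{3/2}$. Thus vaguely convergent subsequences exist, and along them the integrals of continuous functions that are $O(\mu^{-2})$ at infinity converge. The quantity under the limit in \eqref{resolvent} is $\int(\mu+z)^{-2}d\mathfrak m_\tau(\mu)$, and these integrals, for $z>0$, determine a measure. Therefore $\mathfrak m_\tau\to w_\zeta(i)w_\zeta(n)\mathfrak m^\eta$, where $\mathfrak m^\eta$ is a nonzero positive measure that depends only on $\eta$. In particular,
$$
\tau^{3/2}\kk_\tau(i,n)\to w_\zeta(i)w_\zeta(n)\Psi(\eta),\qquad\Psi(\eta)=\int e^{-\mu}d\mathfrak m^\eta(\mu)>0 .
$$
Inserting $\Pi$ changes $\kk_\tau(i,n)$ by at most $e^{-\tau}$. By Step I we may pass to the limit in \eqref{II}, and we obtain
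$$
\GG(f)=\int_{E_0}\Psi(\eta)\,d\eta\int_{\FF_-}|\Phi_f(\zeta)|^2d\zeta .
$$
This form is not zero, by the observation after \eqref{Phi}.
\end{proof}

In Cases III and IV there are two walls. Let $\FF_+=\{\zeta'\in E_+:|\zeta'|<1\le|B\zeta'|\}$. Almost every $\xi\in\mathcal D$ has a unique expression
\begin{equation}\label{coordinates}
\xi=\zeta+\xi_0+B^{-\ell}\zeta',\qquad \zeta\in\FF_-,\ \xi_0\in E_0,\ \zeta'\in\FF_+,\ \ell\in\zz,
\end{equation}
and $d\xi=e^{-h\ell}d\zeta\,d\xi_0\,d\zeta'$. We have $a_n\le a_*$ unless $1\le n\le\ell$. The reflection $n\mapsto\ell-n$ exchanges the walls, so Lemma \ref{wall} and the geometric decay in Lemma \ref{tail} also hold at the right end. For $\ell\ge1$ we write $\xi_0=\Delta_\ell\eta'$. Then
\begin{equation}\label{inside}
1-a_n\le C\big(e^{-\delta n}+e^{-\delta(\ell-n)}+|\eta'|^2\big),\qquad1\le n\le\ell .
\end{equation}
Let $\mu_1\le\mu_2$ be the first two min-max values of $H_\xi$. Put $\Lambda_\ell=2-2\cos(\pi/\ell)$, and let $\sn(n)=\sin(\pi n/\ell)$ for $0\le n\le\ell$ and $\sn(n)=0$ otherwise.

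\begin{lemma}\label{well}
For every $\ell_0$, the value $\mu_1$ is bounded away from zero on $\{\ell<\ell_0\}$. For large $\ell$ the following hold.
\begin{enumerate}
\item[(i)] $\mu_2\ge2\pi^2/\ell^2$, and $\mu_1\ge c$ if $|\eta'|\ge\ell^d$.
\item[(ii)] If $\mu_1\le(\pi^2+\eps)/\ell^2$ with $1/\ell\le\eps\le1$, then $\mu_1$ is a simple eigenvalue with a unit eigenvector $\phi\ge0$, and $|\sqrt{\ell/2}\,\phi(n)-\sn(n)|\le C\sqrt\eps$ for $0\le n\le\ell$.
\item[(iii)] $c\min\{\ell^{-2},|\eta'|^2\}-C\ell^{-3}\le\mu_1-\pi^2/\ell^2\le C(|\eta'|^2+\ell^{-3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell\le0$, all weights are at most $a_*$, so $\mu_1\ge2(1-a_*)$. The same is true if $\ell$ is large and $|\eta'|\ge\ell^d$, since then $|B^n\xi|\ge c\ell^{1-d}|\eta'|\ge1$ for $1\le n\le\ell$.

Fix an integer $L_0\ge(1-a_*)^{-1}$ and put $\ell'=\ell+2L_0$. Given $v\ge0$, let $\tilde v$ agree with $v$ on $[0,\ell]$, vanish outside $(-L_0,\ell+L_0)$, and be linear on the two remaining intervals. Write $D(v)=\sum(v(n)-v(n-1))^2$. We have
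$$\la H_\xi v,v\ra=\sum_n\big(v(n)^2+v(n-1)^2-2a_nv(n)v(n-1)\big),$$
and a term with $a_n\le a_*$ is at least $(1-a_*)(v(n)^2+v(n-1)^2)$. Hence
\begin{equation}\label{form}
\la H_\xi v,v\ra\ge D(\tilde v)+2\sum_{n=1}^\ell(1-a_n)v(n)v(n-1)+(1-a_*)\sum_{n\notin[0,\ell]}v(n)^2 .
\end{equation}
Replacing $v$ by $|v|$ does not increase the energy, so
\begin{equation}\label{rough}
\mu_1\ge\min\{\Lambda_{\ell'},1-a_*\}.
\end{equation}
This proves the first assertion. Applying \eqref{form} to $|v|$, for vectors $v$ that vanish at $\lfloor\ell/2\rfloor$, gives $\mu_2\ge\Lambda_{\lceil\ell/2\rceil+L_0}$ for large $\ell$. This completes (i).

In (ii), the eigenvector exists because $J_\xi$ is compact with nonnegative entries, and $\mu_1<\mu_2$ by (i). For large $\ell$, \eqref{form} gives
\begin{equation}\label{excess}
\mu_1-\Lambda_{\ell'}\ge\big[D(\tilde\phi)-\Lambda_{\ell'}\|\tilde\phi\|^2\big]+2\sum_{n=1}^\ell(1-a_n)\phi(n)\phi(n-1).
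\end{equation}
Both terms on the right are nonnegative, and the left side is at most $C\eps/\ell^2$. Let $v$ be the component of $\tilde\phi$ orthogonal to the first Dirichlet eigenvector of $[-L_0,\ell+L_0]$. The second Dirichlet eigenvalue is at least $2\Lambda_{\ell'}$, so $D(v)\le C\eps/\ell^2$ and $\max v^2\le\ell'D(v)\le C\eps/\ell$. Moreover $\|\tilde\phi\|^2=1+O(\ell^{-2})$, since $\sum_{n\notin(0,\ell)}\phi(n)^2\le C\mu_1$. These two facts imply (ii).

The upper bound in (iii) follows from \eqref{inside} with the test vector $\sn$. For the lower bound fix $\eps$ so small that (ii) forces $\phi\ge c\ell^{-1/2}$ on $[\ell/4,3\ell/4]$. We may assume $\mu_1\le(\pi^2+\eps)/\ell^2$. By \eqref{poly} and Lemma \ref{sublevel}, at least $\ell/4$ edges of this interval have $|B^n\xi|\ge c|\eta'|$. So \eqref{excess} gives $\mu_1-\Lambda_{\ell'}\ge c\min\{1,|\eta'|^2\}$, while $\Lambda_{\ell'}\ge\pi^2/\ell^2-C\ell^{-3}$.
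\end{proof}

The relevant lengths satisfy $\ell^3\asymp\tau$, so we need $\mu_1$ up to an error $o(\ell^{-3})$. With $a_n=a_n(\zeta)$, define
$$
\beta(\zeta)=-w_\zeta(0)+\sum_{n\ge1}(1-a_n)\big(n\,w_\zeta(n-1)+(n-1)w_\zeta(n)\big).
$$
This number gives the effective position of the left wall. Define $\beta'(\zeta')$ in the same way from the weights $\rho(B^{1-n}\zeta')$. They satisfy the assumptions of Lemma \ref{harmonic} for almost every $\zeta'\in\FF_+$, and we consider only such $\zeta'$.

\begin{lemma}\label{expansion}
Fix $\zeta$, $\zeta'$ and $\eta\in E_0$. Let $\eta'=\tau^{-1/2}\eta$, and let $\tau,\ell\to\infty$ with $\tau\asymp\ell^3$. Then $y=\ell^{3/2}\phi/(\sqrt2\,\pi)$ converges pointwise to $w_\zeta$, and
$$
\mu_1=\frac{\pi^2}{\ell^2}+\frac{2\pi^2}{\ell^3}\big(\beta(\zeta)+\beta'(\zeta')\big)+\frac2\tau\int_0^1V_\eta(s)\sin^2(\pi s)\,ds+o(\ell^{-3}).
$$
\end{lemma}

\begin{proof}
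Since $|\eta'|^2=O(\ell^{-3})$, Lemma \ref{well}(ii) applies with $\eps=C/\ell$. Together with \eqref{wall1} for $L=\ell$, it gives
\begin{equation}\label{y}
y(n)=\frac\ell\pi\,\sn(n)+O(\ell^{1/2})\quad(0\le n\le\ell),\qquad y(n)\le C(1+|n|)\quad(|n|\le\ell).
\end{equation}
Let $n_1=\lfloor\ell^{3/4}\rfloor$, so that $y(n_1)/n_1\to1$. The eigenvalue equation and \eqref{inside} give
$$|y(n+1)-2y(n)+y(n-1)|\le Cn(e^{-\delta n}+\ell^{-2}),\qquad 1\le n\le n_1 .$$
For fixed $M$, the slope of $y$ on $[M,n_1]$ thus varies by at most $C(e^{-\delta M/2}+\ell^{-1/2})$, and its mean tends to $1$. So every pointwise limit of $y$ solves $H_\zeta w=0$ and has slope tending to $1$. It is bounded at $-\infty$ by Lemma \ref{tail}, applied with $F$ the indicator of $\{\mu_1\}$. By Lemma \ref{harmonic} it equals $w_\zeta$. The same argument applies at the right end.

Taking the scalar product of $H_\xi y=\mu_1y$ with $\sn$, we obtain the identity
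$$
(\mu_1-\Lambda_\ell)\la y,\sn\ra=-\sin\frac\pi\ell\,\big(y(0)+y(\ell)\big)+\sum_{n=1}^\ell(1-a_n)\big(\sn(n)y(n-1)+\sn(n-1)y(n)\big).
$$
Multiply it by $\ell/\pi$. By \eqref{y} the left side becomes $(\mu_1-\Lambda_\ell)\frac{\ell^3}{2\pi^2}(1+o(1))$. On the right, the terms with $n\le\sqrt\ell$ are bounded by $Cn^2(e^{-\delta n}+\ell^{-3})$. Their sum, together with the term containing $y(0)$, therefore tends to $\beta(\zeta)$. In the same way the right end gives $\beta'(\zeta')$. For $\sqrt\ell<n<\ell-\sqrt\ell$, \eqref{rho} and \eqref{poly} give, uniformly in $n$,
$$1-a_n=\frac1{2\tau}\Big(Q\big(\RR^nP_\eta(n/\ell)\big)+o(1)\Big).$$
By \eqref{y}, these terms add up to $\frac{\ell^3}{\pi^2\tau}\int_0^1V_\eta(s)\sin^2(\pi s)\,ds+o(1)$. Here the oscillating terms of \eqref{osc} disappear by summation by parts. Since $\Lambda_\ell=\pi^2/\ell^2+O(\ell^{-4})$, the lemma follows.
\end{proof}

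\begin{proof}[Proof of Theorem \ref{weak} in Cases III and IV]
Let $F(\ell)=h\ell+\pi^2\tau/\ell^2$. Its minimum on $(0,\infty)$ is attained at $\ell_*=(2\pi^2\tau/h)^{1/3}$, and
$$F(\ell_*)=\tfrac32h\ell_*=3(\pi^2h^2\tau/4)^{1/3},\qquad F''(\ell_*)=3h/\ell_* .$$

\textbf{Step I. Negligible parts.} We use the coordinates \eqref{coordinates} in \eqref{direct}. Choose $\eps_0>0$ such that $|\eta'|\le\eps_0/\ell$ implies $\mu_1\le(\pi^2+1)/\ell^2$ for large $\ell$, and then choose $\ell_0$ large. The regions $\ell<\ell_0$ and $|\eta'|\ge\ell^d$, and the spectrum above $1$, contribute at most $e^{-c\tau}\|f\|_2^2$.

For each $\ell\ge\ell_0$, the remaining set of $(\zeta,\xi_0,\zeta')$ has measure at most $C\ell^{d^2}$. On it $\|\Pi f^\xi\|\le C\ell\|f\|_1$, by Lemma \ref{tail} at both ends. We now use Lemma \ref{well} to bound the exponent $h\ell+\tau\mu$, where $\mu$ is the spectral parameter. If $\ell<\ell_*/2$, then $\tau\mu\ge0.9\,\pi^2\tau/\ell^2\ge1.8\,h\ell_*$. If $\ell>2\ell_*$, then $h\ell\ge2h\ell_*$. In the range between, if $|\eta'|>\eps_0/\ell$ or $\mu\ge\mu_2$, then $h\ell+\tau\mu\ge F(\ell)+c\tau^{1/3}$. All these parts contribute $O(e^{-F(\ell_*)-c\tau^{1/3}})$.

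Put $b=-3$ in Case III and $b=1$ in Case IV. With $\eta'=\tau^{-1/2}\eta$, we have shown that
\begin{equation}\label{sum}
\la e^{-\tau H}f,f\ra=\tau^{-d_0/2}\sum_{\ell_*/2\le\ell\le2\ell_*}\ell^{\,b-\nu}e^{-F(\ell)}I(\tau,\ell)+o(\gamma(\tau)),
\end{equation}
where
$$
I(\tau,\ell)=\int_{\FF_-}\int_{\FF_+}\int_{|\eta|\le\eps_0r/\ell}e^{-\tau(\mu_1-\pi^2/\ell^2)}\,\ell^{-b}|\la f^\xi,\phi\ra|^2\,d\eta\,d\zeta'\,d\zeta .
$$

\textbf{Step II. The limit of $I$.} By Lemma \ref{well}(iii) the exponential in $I$ is at most $Ce^{-c|\eta|^2}$. Also $|\la f^\xi,\phi\ra|\le\|f\|_1\sum q^n\phi(n)\le C\ell^{b/2}$. In Case III this follows from \eqref{wall1} and Lemma \ref{tail}. In Case IV it follows from the Cauchy--Schwarz inequality and Lemma \ref{tail}. Thus $I$ is bounded, and we may use dominated convergence.

Let $\tau\to\infty$ and $\ell/\ell_*\to1$. Then $2\pi^2\tau/\ell^3\to h$, and Lemma \ref{expansion} gives
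$$
\tau\Big(\mu_1-\frac{\pi^2}{\ell^2}\Big)\to h\beta(\zeta)+h\beta'(\zeta')+2\int_0^1V_\eta(s)\sin^2(\pi s)\,ds=:\Theta(\zeta,\zeta',\eta).
$$
In Case III, the same lemma, \eqref{y} and Lemma \ref{tail} give $\ell^3|\la f^\xi,\phi\ra|^2\to2\pi^2|\Phi_f(\zeta)|^2$.

In Case IV, the sites outside $[\sqrt\ell,\ell-\sqrt\ell]$ contribute $O(\ell^{1/4})$ to $\la f^\xi,\phi\ra$. Inside this interval $|B^n\xi|=O(\ell^{-3/2})$. Hence $\hat f(B^n\xi)\to\hat f(0)$ uniformly there, and $\theta_n$ varies by $O(\ell^{-1/2})$ in total. By \eqref{y}, $\ell^{-1}|\la f^\xi,\phi\ra|^2\to8\pi^{-2}|\hat f(0)|^2$. So $I(\tau,\ell)\to I_\infty(f)$, where
$$
I_\infty(f)=2\pi^2\iiint e^{-\Theta}|\Phi_f(\zeta)|^2\quad\text{in Case III},\qquad I_\infty(f)=\frac8{\pi^2}|\hat f(0)|^2\iiint e^{-\Theta}\quad\text{in Case IV}.
$$
Both forms are finite and nonzero.

\textbf{Step III. Laplace's method.} The weights $e^{-F(\ell)}$ concentrate on $\ell-\ell_*=O(\ell_*^{1/2})$. So \eqref{sum} gives
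$$
\la e^{-\tau H}f,f\ra=\big(I_\infty(f)+o(1)\big)\Big(\frac{2\pi\ell_*}{3h}\Big)^{1/2}\tau^{-d_0/2}\ell_*^{\,b-\nu}e^{-F(\ell_*)} .
$$
The power of $\tau$ on the right is $1/6-d_0/2+(b-\nu)/3=-\alpha$.
\end{proof}

We can now pass from quadratic forms to kernels.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{weak}, the operators $\gamma(\tau)^{-1/2}e^{-\tau H/2}:\mathcal X\to L^2$, $\tau\ge1$, are pointwise bounded. The uniform boundedness principle gives
\begin{equation}\label{uniform}
\la e^{-\tau H}f,f\ra\le C\gamma(\tau)(\|f\|_1+\|f\|_2)^2,\qquad\tau\ge1 .
\end{equation}
By polarization we obtain a bounded form $\GG(f,g)=\lim\gamma(\tau)^{-1}\la e^{-\tau H}f,g\ra$ on $\mathcal X$. The convergence is uniform on compact subsets of $\mathcal X\times\mathcal X$.

Let $K_x=q^{-1}K(x,\cdot)$. This is a sum of translates of two fixed functions, so $x\mapsto K_x$ is bounded and continuous with values in $\mathcal X$. For $\tau=qt$, \eqref{repr} gives
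$$
e^{\lambda t}p_t(x,y)=\tau e^{-2\tau}K_x(y)+\la F_\tau(H)K_y,K_x\ra,\qquad F_\tau(\mu)=e^{-2\tau}\int_0^\tau(\tau-s)e^{s(2-\mu)}ds .
$$
For $\mu\le1$ we have $F_\tau(\mu)=(2-\mu)^{-2}e^{-\tau\mu}+O(\tau e^{-2\tau})$. If $0<\eps\le1$ and $\mu\ge\eps$, then $0\le F_\tau(\mu)\le\tau^2e^{-\eps\tau}$. Hence
$$
|F_\tau(\mu)-\tfrac14e^{-\tau\mu}|\le\eps e^{-\tau\mu}+C\tau^2e^{-\eps\tau},\qquad0\le\mu\le4,\quad\tau\ge1 .
$$
Since $\gamma$ decays more slowly than any exponential, the spectral theorem, the Cauchy--Schwarz inequality and \eqref{uniform} show that $e^{\lambda t}p_t/\gamma(\tau)$ is uniformly bounded and converges locally uniformly to $G(x,y)=\frac14\GG(K_y,K_x)$. As $e^{-\lambda t}\gamma(qt)$ is a constant multiple of $\Gamma(t)$, it remains only to check the properties of $G$.

The function $G$ is bounded, continuous, symmetric and nonnegative. By dominated convergence $\GG(f)=\iint G(x,y)f(y)\overline{f(x)}\,dx\,dy$. So $G\not\equiv0$, and $G$ is constant if $q=1$. The inequality $\mu^2e^{-\tau\mu}\le\eps^2e^{-\tau\mu}+16e^{-\eps\tau}$ gives $\GG(Hf)=0$, and hence $\GG(g,Jf)=2\GG(g,f)$. Since $\int K_x(z)K_z\,dz=JK_x$ in $\mathcal X$, we get $JG(\cdot,y)=2G(\cdot,y)$. This says that $TG(\cdot,y)=\lambda G(\cdot,y)$. In particular, $G$ is not constant if $q\ne1$.

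Finally, $4G(\cdot,y)\ge UU^*G(\cdot,y)$. The kernel $q^{-2}\int\psi(z-Ax)\psi(z-Ax')\,dz$ of $UU^*$ is positive when $x'$ is near $x$. So the zero set of $G(\cdot,y)$ is open and closed. By symmetry, one zero of $G$ would force $G\equiv0$. Thus $G>0$.
\end{proof}

\section{The first eigenvalue in large domains. Proof of Theorem \ref{domains}}\label{sec.domains}

We keep $m=1$ but allow any $q$, for which \eqref{TH} and \eqref{fourier} remain valid. When $q=1$, \eqref{fourier} gives
$$\la Hf,f\ra=\int(1-\rho^2)|\hat f|^2d\xi+\int|\varphi\hat f-\hat f\circ B^{-1}|^2d\xi .$$
Since $|1-\varphi|^2\le C(1-\rho^2)$, it follows that
\begin{equation}\label{equiv}
\la Hf,f\ra\asymp\|f\circ A-f\|_2^2+\int\min\{1,|\xi|^2\}|\hat f|^2d\xi\qquad\text{if }q=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{domains}]
By monotonicity in the domain, we may assume that $\Omega$ is the unit ball.

\textbf{Step I. Lower bound for $\chi>0$.} Replacing $A$ by $A^{-1}$ if necessary, take a complex eigenvector $\mathbf e$ of $A$ whose eigenvalue has modulus $e^\chi$. Scale it so that $|\xi\cdot\mathbf e|\le|\xi|$. The sets $O_n=\{e^{-\chi n}\le|\xi\cdot\mathbf e|<e^{-\chi(n-1)}\}$ satisfy $BO_{n-1}=O_n$, and $\rho\le a_*$ on $O_n$ for $n\le0$. Let $f$ be supported in $R\Omega$ with $\|f\|_2=1$, and put $v(n)=\|\hat f\|_{L^2(O_n)}$. By \eqref{fourier},
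$$|\la Uf,f\ra|\le a_*\sum_{n\le0}v(n)v(n-1)+\sum_{n\ge1}v(n)v(n-1).$$
The bound \eqref{rough} applies to the weights equal to $1$ for $1\le n\le\ell$ and to $a_*$ otherwise. For large $\ell$ it gives $\la Hf,f\ra\ge\Lambda_{\ell+2L_0}-2\sum_{n\ge\ell}v(n)^2$.

The set $\bigcup_{n\ge\ell}O_n$ lies in a slab of width $Ce^{-\chi\ell}$. Use Plancherel's theorem in the directions parallel to the slab and the Cauchy--Schwarz inequality in the normal direction. This yields $\sum_{n\ge\ell}v(n)^2\le CRe^{-\chi\ell}$. With $\ell=\lceil(\log R+3\log\log R)/\chi\rceil$ we obtain $\la Hf,f\ra\ge(\pi^2\chi^2-o(1))/(\log R)^2$.

\textbf{Step II. Upper bound for $\chi>0$.} The operator $\mathcal Vf=q^{-1}f\circ A$ is unitary. Fix a nonzero $0\le g\in C_c^\infty(\Omega)$ and let $g_R=R^{-d/4}g(\cdot/\sqrt R)$. The numbers $c_j=\la\mathcal V^jg_R,g_R\ra\ge0$ do not depend on $R$. If $s_i$ are the singular values of $A^j$, then $c_j\le C\prod_i\min\{s_i,1/s_i\}^{1/2}\le Ce^{-\chi|j|/2}$. So $0<\bar c=\sum_j c_j<\infty$.

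Fix $0<\eps<1$, take an even integer $\ell\sim(1-\eps)\chi^{-1}\log R$, and put $f=\sum_j\sn(j)\mathcal V^{j-\ell/2}g_R$. By dominated convergence in the difference of the indices,
$$\|f\|_2^2\sim\frac{\bar c\,\ell}2,\qquad\|\mathcal Vf-f\|_2^2\sim\frac{\bar c\,\pi^2}{2\ell}.$$
For large $R$ and $|j|\le\ell/2$ we have $\|A^j\|\le R^{1/2-\eps/3}$. Thus $f$ is supported in $R\Omega$, and $\|(\mathcal V-U)f\|_2\le C\|\nabla f\|_2\le C\ell R^{-\eps/3}$. Therefore
$$\la Hf,f\ra=\|\mathcal Vf-f\|_2^2+2\la(\mathcal V-U)f,f\ra\sim\frac{\pi^2}{\ell^2}\|f\|_2^2 .$$
Let $\eps\to0$ and use \eqref{TH}.

\textbf{Step III. The case $\chi=0$.} Let $f$ be supported in $R\Omega$ and $|z|\le1$. By \eqref{equiv},
$$
\|f(\cdot+nA^nz)-f\|_2\le2\|f\circ A^n-f\|_2+\|f(\cdot+nz)-f\|_2\le Cn\la Hf,f\ra^{1/2}.
$$
Since $\|A^n\|\ge cn^{k-1}$, we can arrange $|nA^nz|>2R$ with $n\le CR^{1/k}$. The left side is then $\sqrt2\|f\|_2$, which gives the lower bound.

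For the upper bound, take a nonzero $g\in C_c^\infty$ with $\hat g\circ\RR=\hat g$. It is obtained by averaging a nonnegative function over the compact group generated by $\RR^T$. Define $f$ by $\hat f(r^{-1}\Delta_r\eta)=\hat g(\eta)$. Then $f$ is supported in $\{|x|\le Cr^k\}$. At $\xi=r^{-1}\Delta_r\eta$ we have $|\xi|\le|\eta|/r$ and $\hat f(B\xi)=\hat g(e^{N/r}\eta)$. So \eqref{equiv} gives $\la Hf,f\ra\le Cr^{-2}\|f\|_2^2$, and we take $r=cR^{1/k}$.
\end{proof}

\section{Kernels with several matrices. Proof of Theorem \ref{several}}\label{sec.several}

We use two classical facts. The first is from \cite{DG,BC}. Suppose that the support of a symmetric probability measure generates a dense subgroup of a locally compact group. If its convolution operator has norm one on $L^2$, then the group is amenable. The second is from \cite{Mo}. A closed amenable subgroup of $GL_d(\rr)$ has a subgroup of finite index that, in a suitable basis, consists of block upper triangular matrices whose diagonal blocks are positive multiples of orthogonal matrices.

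Let $g_t$ be the random walk on $\Sigma$ that starts at the identity and is multiplied on the left by each of $A_i$ and $A_i^{-1}$ at rate $m_iq_i$. The next lemma is a confinement argument of the type used in \cite{Al,Va}.

\begin{lemma}\label{confine}
Let $\overline\Sigma$ be amenable and $t$ large. With probability at least $e^{-Ct^{1/3}}$, the walk makes at most $Ct$ jumps up to time $t$ and $\sup_{s\le t}\|g_s^{\pm1}\|\le e^{Ct^{1/3}}$. If all eigenvalues of all elements of $\Sigma$ have modulus one, the same holds with probability at least $1/2$ and with the bound $t^C$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be a normal subgroup of finite index in $\Sigma$ with the block form above. The group $\Sigma/[\Sigma_0,\Sigma_0]$ is finitely generated and virtually abelian, so the volume of its balls is doubling. The test function $(L-|g|)_+$, where $|g|$ is the word length, shows that the first Dirichlet eigenvalue of the ball of radius $L$ is at most $C/L^2$. Start the projected walk at a maximum point of the eigenfunction and translate. We find that it stays within distance $2L$ of its starting point up to time $t$ with probability at least $e^{-Ct/L^2}$. The probability of more than $Ct$ jumps is at most $e^{-t}$.

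Write the position after $n$ jumps as $r_nM_n$, where $r_n$ lies in a fixed finite set of coset representatives and $M_n\in\Sigma_0$. The increments $M_nM_{n-1}^{-1}$ lie in a finite subset of $\Sigma_0$. The norm of each diagonal block is a homomorphism from $\Sigma_0$ to $(0,\infty)$. So, on the event above, the diagonal blocks of all $M_nM_{n'}^{-1}$ have norm at most $e^{CL}$. Split each increment into its block diagonal and strictly block upper triangular parts, and expand the product. Terms with $d$ or more factors of the second kind vanish. The same applies to the inverses, so $\|M_n^{\pm1}\|\le C(1+n)^de^{CL}$. Take $L=\lceil t^{1/3}\rceil$. If all eigenvalues have modulus one, the diagonal blocks are orthogonal, and the bound holds with $L=0$ and without confinement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
(i) By \eqref{TH}, $T=\lambda_0+\sum m_iq_i(2-U_i-U_i^*)$ with $\lambda_0=\sum m_i(1-q_i)^2$. So $\lambda\ge\lambda_0$.

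Suppose that $\lambda=\lambda_0$. Then there are unit vectors $f_n$ with $\la U_if_n,f_n\ra\to1$ for every $i$. By \eqref{fourier}, $q_i\int|\hat f_n(B_i\xi)||\hat f_n(\xi)|\,d\xi\to1$. For a matrix $\Xi$ with columns $\xi_j$, consider the functions $|\det\Xi|^{d/2}\prod_j|\hat f_n(\xi_j)|$. They are unit vectors in $L^2(GL_d(\rr))$ for the Haar measure $|\det\Xi|^{-d}d\Xi$, and they are asymptotically invariant under left multiplication by each $B_i$. The regular representation of $GL_d(\rr)$, restricted to a closed subgroup, is a multiple of the regular representation of that subgroup. By the first fact above, the closed group generated by the $B_i$ is amenable. It is isomorphic to $\overline\Sigma$.

Conversely, let $\overline\Sigma$ be amenable. Put $\mathcal V_if=q_i^{-1}f\circ A_i$ and $T_0=\sum m_iq_i(2-\mathcal V_i-\mathcal V_i^*)$. Testing $T$ with $f(\cdot/R)$ and letting $R\to\infty$, as in \cite{IRS}, shows that $\lambda-\lambda_0\le\inf\operatorname{spec}T_0$. If $f$ is the indicator of the unit ball, Lemma \ref{confine} gives
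$$\la e^{-tT_0}f,f\ra=\EE\big[|\det g_t|^{1/2}\la f\circ g_t,f\ra\big]\ge e^{-Ct^{1/3}}.$$
Hence $\inf\operatorname{spec}T_0=0$.

(ii) Now all $q_i=1$ and $\overline\Sigma$ is amenable. Up to a constant factor, $u(\cdot,t)$ is the density at time $t$ of the jump process with generator $-T$. This process has the form $g_tx_0+\sum_sg_tg_s^{-1}z_s$. The sum runs over the jump times $s\le t$, the vectors $z_s$ are uniformly bounded, and $x_0$ is independent of the walk. By Lemma \ref{confine}, $u(\cdot,t)$ has mass at least $e^{-Ct^{1/3}}$ in a ball of radius $e^{Ct^{1/3}}$. If all eigenvalues have modulus one, it has mass at least $c$ in a ball of radius $t^C$. The Cauchy--Schwarz inequality gives the required lower bounds for $\|u(\cdot,t)\|_2$.

For the upper bounds we use an argument of Coulhon \cite{Co}. Normalize so that $\|u_0\|_1+\|u_0\|_2\le1$, an inequality that is preserved in time. Put $y(t)=-\log\|u(\cdot,t)\|_2^2\ge0$, so that $y'=2\la Tu,u\ra/\|u\|_2^2$. Fix $A\in\Sigma$, and let $H$ and $\gamma$ correspond to $(\psi_1/m_1,A)$. Since $A$ is a word in the $A_i^{\pm1}$, \eqref{equiv} gives $H\le CT$. By Jensen's inequality and \eqref{uniform},
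$$
e^{-C\tau y'}\le\frac{\la e^{-\tau H}u,u\ra}{\|u\|_2^2}\le C\gamma(\tau)e^y,\qquad\tau\ge1 .
$$
Take $A$ to be the identity and $\tau=C_1e^{2y/d}$ with $C_1$ large. Then $y'\ge ce^{-2y/d}$, so $y\ge\frac d2\log(ct)$. If some $A\in\Sigma$ has an eigenvalue off the unit circle, then $A$ belongs to Case IV, because $|\det A|=1$. With $\tau=C_1(1+y)^3$ the right side is at most $e^{-(1+y)}$. Thus $y'\ge c(1+y)^{-2}$, and $1+y\ge ct^{1/3}$.
\end{proof}

\end{document}
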